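\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Ornstein--Uhlenbeck operator]{A sharp Sobolev inequality and Hardy's inequalities with general weights for the Ornstein--Uhlenbeck operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the conformally invariant fractional powers $U_s$ of the Ornstein--Uhlenbeck operator on $\R^n$. The sharp Hardy inequality of Ganguly, Manna and Thangavelu concerns one family of weights and $0<s<1$. We prove Hardy's inequality for every weight satisfying an optimal integral condition, in the whole range $0<s<n/2+1$ in which $U_s$ is positive definite, and we find all cases of equality. This is deduced from a sharp Sobolev inequality whose extremals are Macdonald's functions, which in turn rests on a classification of the positive solutions of a nonlocal equation. We also show that the inequality for the original family of weights holds exactly when $0<s\le n/2+2$.
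\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main results}

A sharp Hardy inequality is often a special case of a sharp Sobolev inequality. The model example lives on $\R^n$. For $0<s<n/2$ and $\rho>0$ one has
\begin{equation}\label{euclid}
4^s\frac{\Gamma(n/2+s)}{\Gamma(n/2-s)}\,\rho^{2s}\int_{\R^n}\frac{f(x)^2}{(\rho^2+|x|^2)^{2s}}\,dx\le\langle(-\Delta)^sf,f\rangle ,
\end{equation}
with equality for $(\rho^2+|x|^2)^{-(n-2s)/2}$. This follows from H\"older's inequality and the sharp Sobolev inequality of Lieb \cite{L}. The deduction gives much more than \eqref{euclid}: the weight can be replaced by any weight whose $L^{n/2s}$ norm is not larger. Optimising over potentials in this way goes back to Keller \cite{Ke}; see \cite{F} for the fractional Laplacian.

Roncal and Thangavelu \cite{RT} proved an analogue of \eqref{euclid} on the Heisenberg group. Ciaurri, Roncal and Thangavelu \cite{CRT} treated the Laguerre and Dunkl--Hermite operators by a ground state representation, and Ganguly, Manna and Thangavelu \cite{GMT} treated the Ornstein--Uhlenbeck operator by an extension problem. The results of \cite{CRT,GMT} are for $0<s<1$ and for one explicit family of weights. The purpose of this article is to find the Sobolev inequality which stands behind them.

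Let $d\gamma=\pi^{-n/2}e^{-|x|^2}dx$, $L=-\Delta+2x\cdot\nabla+n$ and $U=\frac12L$. We write $Q_k$ for the projection of $L^2(\gamma)$ onto the Hermite polynomials of degree $k$. For $s>0$ we use the abbreviations
\[
d=\frac n2,\qquad \nu=\frac{d-s}2,\qquad p=\frac{d+s}{2}=\nu+s,\qquad a=\nu+\frac12 .
\]
The conformally invariant fractional powers of $U$ are
\[
U_s=\sum_{k=0}^\infty\lambda_kQ_k,\qquad \lambda_k=2^s\frac{\Gamma(a+s+k/2)}{\Gamma(a+k/2)} .
\]
All functions are real valued, and $\langle U_sf,f\rangle_{L^2(\gamma)}$ is understood as a quadratic form on the space $\mathcal H^s_\gamma$ of those $f$ for which $\sum(1+k)^s\|Q_kf\|^2<\infty$. With $K_\mu$ denoting Macdonald's function and $z=\rho+|x|^2/2$, we put
\[
V_\rho(x)=(2\rho)^s\frac{\Gamma(a+s)}{\Gamma(a)}\,z^{-s}\frac{K_p(z)}{K_\nu(z)},\qquad \phi_\rho(x)=e^{|x|^2/2}z^{-\nu}K_\nu(z).
\]
The Hardy inequality of \cite[Theorem 1.2]{GMT} states that for $0<s<1$ and $\rho>0$
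\begin{equation}\label{old}
\langle U_sf,f\rangle_{L^2(\gamma)}\ge\int_{\R^n}V_\rho f^2\,d\gamma ,
\end{equation}
with equality for $f=\phi_\rho$. (The arXiv version of \cite{GMT} prints Macdonald's functions of orders $(d+1\pm s)/2$ and argument $\rho+|x|^2$. The correct orders and argument are the ones above. They agree with \cite[Theorem 1.1]{CRT} and are verified in Lemma \ref{calc}.) Since $K_p>K_\nu$, this contains the inequality with the weight $\lambda_0\rho^s(\rho+|x|^2)^{-s}$.

The weight $V_\rho$ decays like $|x|^{-2s}$ and does not belong to $L^{n/2s}$, so the usual Sobolev norm cannot account for \eqref{old}. The right substitute is built from the extremals themselves. For $\mu>-1/2$ let
\begin{equation}\label{G}
G_\mu(z)=\int_1^\infty e^{-cz}(c^2-1)^{\mu-1/2}\,dc=\frac{2^\mu\Gamma(\mu+1/2)}{\sqrt\pi}\,z^{-\mu}K_\mu(z).
\end{equation}
Let $0<s<n/2+1$, that is, $\nu>-1/2$. We define a function $N$ on $[0,G_\nu(0+))$ by
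\[
N(G_\nu(z))=G_p(z)\quad(z>0),\qquad N(0)=0 .
\]
Here $G_\nu(0+)=\infty$ unless $s>n/2$. We then set
\[
\Phi(t)=\int_0^tN,\qquad \Psi(\omega)=\sup_{0\le t<G_\nu(0+)}\big(\omega t^2-2\Phi(t)\big)\quad(\omega\ge0).
\]
These functions depend only on $n$ and $s$. In parametric form,
\[
\Phi(G_\nu(z))=-\int_z^\infty G_pG_\nu',\qquad \Psi\Big(\frac{G_p(z)}{G_\nu(z)}\Big)=\int_z^\infty(G_pG_\nu'-G_\nu G_p').
\]
Thus $\log\Psi(\omega)\sim-c\,\omega^{-1/s}$ as $\omega\to0$, while for $s<n/2$ we have $\Psi(\omega)\sim c'\omega^{n/2s}$ as $\omega\to\infty$. Our first result reads as follows.

\begin{thm}[Hardy's inequality with general weights]\label{hardy}
Let $n\ge1$, $0<s<n/2+1$ and $\rho>0$. Let $V\ge0$ be a measurable function such that
\begin{equation}\label{cond}
\int_{\R^n}\Psi(\rho^{-s}V)\,dx\le\int_{\R^n}\Psi(\rho^{-s}V_\rho)\,dx .
\end{equation}
Then for every $f\in\mathcal H^s_\gamma$
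\[
\langle U_sf,f\rangle_{L^2(\gamma)}\ge\int_{\R^n}Vf^2\,d\gamma .
\]
Equality holds for a nonzero $f$ if and only if $V=V_\rho$ almost everywhere and $f$ is a multiple of $\phi_\rho$. The right hand side of \eqref{cond} cannot be replaced by any larger number.
\end{thm}

The case $V=V_\rho$, $0<s<1$ is \eqref{old}. The weight in Theorem \ref{hardy} need not be radial, bounded or pointwise comparable with any $V_\rho$. The range of $s$ cannot be enlarged. Indeed, if $s\ge n/2+1$ then $-1<a+k/2\le0$ for some $k$, so that $\lambda_k\le0$ and no nonzero weight $V\ge0$ is admissible.

To state the Sobolev inequality we pass to the Hermite operator $H=-\Delta+|x|^2$. Multiplication by $e^{-|x|^2/2}$ carries $U$ to $H/2$, and $U_s$ to an operator on $L^2(\R^n)$ which we call $S$. For $u=e^{-|x|^2/2}f$ we write
\[
E(u)=\langle Su,u\rangle_{L^2(\R^n)}=\pi^{n/2}\langle U_sf,f\rangle_{L^2(\gamma)},\qquad u_\rho(x)=G_\nu(\rho+|x|^2/2).
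\]
Note that $u_\rho$ is a multiple of $e^{-|x|^2/2}\phi_\rho$ and that $V_\rho=\rho^sN(u_\rho)/u_\rho$.

\begin{thm}[Sharp Sobolev inequality]\label{sobolev}
Let $n\ge1$, $0<s<n/2+1$ and $\rho>0$. If $E(u)\le E(u_\rho)$, then $|u|<G_\nu(0+)$ almost everywhere and
\[
\int_{\R^n}\Phi(|u|)\,dx\le\int_{\R^n}\Phi(u_\rho)\,dx .
\]
Equality holds if and only if $u=\pm u_\rho$.
\end{thm}

For $s<n/2$ the function $\Phi(t)$ grows like $t^{2n/(n-2s)}$, and after rescaling $u_\rho$ tends to Lieb's extremal as $\rho\to0$. At the other end $V_\rho\to\lambda_0$ as $\rho\to\infty$. The theorem therefore connects the sharp Euclidean inequality with the bottom of the spectrum of $U_s$. It is obtained from the following classification.

\begin{thm}\label{unique}
Let $n\ge1$, $0<s<n/2+1$ and $\lambda>0$. The equation
\begin{equation}\label{eq}
Su=\lambda N(u)
\end{equation}
has exactly one nonzero solution $u\in L^2(\R^n)$ with $u\ge0$ and $\|u\|_\infty<G_\nu(0+)$, namely $u_\rho$ with $\rho=\lambda^{1/s}$.
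\end{thm}

Equation \eqref{eq} is invariant under neither dilations nor inversions, so the conformal arguments of \cite{L,CLO} do not identify its solutions. We compare a radial solution with all the translates $G_\nu(|x|^2/2+\rho)$, including the singular ones with $\rho\le0$, and show that $S^{-1}$ strictly improves the monotonicity of the resulting quotients (Theorem \ref{mono}). This is in the spirit of the variation diminishing property \cite{Ka} and of the oscillation estimates of Frank, Lenzmann and Silvestre \cite{FLS}. Monotone quotients of radial Riesz potentials also appear in the recent preprint \cite{X}.

The weight $V_\rho$ makes sense for every $s>0$, although it may be negative when $s>n/2+1$. Our last result settles the range of \eqref{old} itself. The same threshold occurs in the reverse Sobolev inequalities on the sphere of Frank, K\"onig and Tang \cite{FKT}.

\begin{thm}[The range of Hardy's inequality]\label{range}
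Let $n\ge1$ and $s>0$. Inequality \eqref{old} holds for all $\rho>0$ and all $f\in\mathcal H^s_\gamma$ if and only if $s\le n/2+2$. In that case equality holds only for the multiples of $\phi_\rho$.
\end{thm}

The paper is arranged as follows. Section 2 collects properties of Macdonald's functions and of the inverse of $S$. Section 3 contains the monotonicity theorem, which is used in Section 4 to prove Theorem \ref{unique}. Theorems \ref{sobolev} and \ref{hardy} are proved in Section 5, and Theorem \ref{range} in Section 6.

\section{Macdonald's functions and the inverse of $U_s$}

Until Section 6 we assume $\nu>-1/2$. Note that $p>|\nu|$. The standard facts about Bessel functions which we use can be found in \cite[Chapter 10]{O}.

\subsection{Macdonald's functions}
The function $G_\mu$ satisfies
\begin{equation}\label{ode}
zG_\mu''+(2\mu+1)G_\mu'-zG_\mu=0 .
\end{equation}
If $\mu>0$, then $z^{2\mu}G_\mu(z)$ has negative derivative and tends to $\Gamma(2\mu)$ as $z\to0$. Also $G_0(z)\sim\log(1/z)$ as $z\to0$, and $G_\mu(0+)<\infty$ for $\mu<0$. Put
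\[
m_\mu=-G_\mu'/G_\mu=K_{\mu+1}/K_\mu .
\]
By \eqref{G}, $m_\mu(z)$ and $-m_\mu'(z)$ are the mean and the variance of the probability measure on $(1,\infty)$ proportional to $e^{-cz}(c^2-1)^{\mu-1/2}dc$. Hence $m_\mu'<0$, $m_\mu$ maps $(0,\infty)$ onto $(1,\infty)$, and $m_p>m_\nu$. As $z\to\infty$,
\begin{equation}\label{asym}
\begin{gathered}
G_\mu(z)\sim c_\mu e^{-z}z^{-\mu-1/2},\\
m_\mu(z)=1+\frac{\mu+1/2}z+O(z^{-2}),\qquad z^2m_\mu'(z)\to-(\mu+1/2).
\end{gathered}
\end{equation}

\begin{lem}\label{ratio}
The function $\Lambda=m_p/m_\nu$ is strictly decreasing on $(0,\infty)$.
\end{lem}

\begin{proof}
By Pr\'ekopa's theorem \cite{P}, that marginals of log-concave functions are log-concave, the function
\[
\xi\mapsto K_\nu(e^\xi)=\frac12\int_\R\exp(\nu t-e^\xi\cosh t)\,dt
\]
is log-concave. So $zm_\nu=\nu-zK_\nu'/K_\nu$ is nondecreasing, and $\ell=m_\nu'/m_\nu$ satisfies $-1/z\le\ell<0$. From \eqref{ode} we get $m_\mu'/m_\mu=m_\mu-1/m_\mu-(2\mu+1)/z$. Thus $h=\log\Lambda$ satisfies
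\[
h'=(m_p-m_\nu)\Big(1+\frac1{m_pm_\nu}\Big)-\frac{2s}z .
\]
At a zero of $h'$ we also have $m_p'/m_p=\ell$, and therefore
\[
h''=\ell\,(m_p-m_\nu)\Big(1-\frac1{m_pm_\nu}\Big)+\frac{2s}{z^2}>\frac{2s}z\,\ell+\frac{2s}{z^2}\ge0 .
\]
So every critical point of $h$ is a strict local minimum, and $h$ would increase to the right of it. As $h>0$ and $h(\infty)=0$, there is no critical point and $h'<0$.
\end{proof}

The quotient $G_p/G_\nu$ decreases strictly from $\infty$ to $0$ and behaves like a multiple of $z^{-s}$ at infinity. For $t=G_\nu(z)$ we have
\begin{equation}\label{Nprime}
\frac{N(t)}t=\frac{G_p(z)}{G_\nu(z)},\qquad N'(t)=\Lambda(z)\frac{N(t)}t .
\end{equation}
Both functions increase with $t$ and tend to $0$ as $t\to0$. In particular $N$ is convex and of class $C^1$, $\Phi$ is convex, and $\Phi(t)/t^2$ is increasing. Moreover
\begin{equation}\label{young}
\omega t^2\le2\Phi(t)+\Psi(\omega),
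\end{equation}
and for $t>0$ equality holds exactly when $\omega=N(t)/t$.

\subsection{The kernel of the inverse}
The beta integral shows that
\[
T:=S^{-1}=\frac1{\Gamma(s)}\int_0^\infty(\sinh t)^{s-1}e^{-tH/2}\,dt .
\]
Mehler's formula \cite{T} and the substitution $\tau=\tanh(t/2)$ give the kernel
\begin{equation}\label{kernel}
T(x,x')=\frac{2^s}{\Gamma(s)}\int_0^1\frac{\tau^{s-1}(1-\tau^2)^{d-s}}{(4\pi\tau)^{d}}\exp\Big(-\frac{|x-x'|^2}{4\tau}-\frac{\tau|x+x'|^2}4\Big)d\tau .
\end{equation}
Dropping the term $\tau|x+x'|^2/4$, we obtain
\begin{equation}\label{dom}
0<T(x,x')\le\K(x-x'),\qquad \K\in L^1(\R^n)\cap L^r(\R^n)\ \text{ for some }r\in(1,2].
\end{equation}
If $s<d$, then $\K$ is at most the kernel of $(-\Delta/2)^{-s}$. If $s=d$, Minkowski's inequality gives $\|\K\|_r\le Cr$ for all $1\le r<\infty$. If $s>d$, then $T(x,x)\le T(0,0)<\infty$.

\subsection{Radial functions}
We regard radial functions as functions of $y=|x|^2/2$. In this subsection and in Section 3, $\nu>-1/2$ and $s>0$ are arbitrary subject to $d=2\nu+s>0$, so $2d$ need not be an integer. For $\delta>0$ let $P_t^\delta$ be the operator with kernel
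\[
p^\delta_t(y,\eta)=(\sinh t)^{-\delta}e^{-(y+\eta)\coth t}\sum_{j=0}^\infty\frac{(y\eta/\sinh^2t)^j}{j!\,\Gamma(\delta+j)}
\]
with respect to $\eta^{\delta-1}d\eta$. When $2\delta$ is an integer, this is $e^{-tH/2}$ on radial functions on $\R^{2\delta}$. Writing $e_b(y)=e^{-by}$ and integrating term by term, we find
\begin{equation}\label{heat}
P^\delta_te_b=(\cosh t+b\sinh t)^{-\delta}e_c,\qquad c=\frac{b\cosh t+\sinh t}{\cosh t+b\sinh t}.
\end{equation}
For $\alpha>0$ and $\beta\in\R$ with $\delta=\alpha+\beta+s-1>0$ we define
\[
T_{\alpha,\beta}=T^s_{\alpha,\beta}=\frac1{\Gamma(s)}\int_0^\infty(\sinh t)^{s-1}e^{(\beta-\alpha)t}P_t^\delta\,dt .
\]
This operator has a positive kernel, and $e_1$ is an eigenfunction. By dominated convergence it maps measurable functions bounded by $Ce_1$ to continuous functions on $[0,\infty)$. On radial functions $T=T_{a,a}$, and we use this notation for all real $d>0$. The substitution $c=\coth t$ gives the symmetric kernel of $T$ with respect to $\eta^{d-1}d\eta$:
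\begin{equation}\label{radker}
T(y,\eta)=\frac1{\Gamma(s)}\int_1^\infty(c^2-1)^{\nu-1/2}e^{-c(y+\eta)}\sum_{j=0}^\infty\frac{((c^2-1)y\eta)^j}{j!\,\Gamma(d+j)}\,dc .
\end{equation}
Let
\[
w_{\alpha,\beta}(c)=(c-1)^{\alpha-1}(c+1)^{\beta-1},\qquad G_{\alpha,\beta}(z)=\int_1^\infty e^{-cz}w_{\alpha,\beta}(c)\,dc .
\]
Then $G_{a,a}=G_\nu$, and $G_{\alpha,\beta}(z)\sim2^{\beta-1}\Gamma(\alpha)e^{-z}z^{-\alpha}$ as $z\to\infty$. For $b>1$ we have the basic formula
\begin{equation}\label{basic}
T_{\alpha,\beta}e_b=\frac1{\Gamma(s)}\int_1^b(b-c)^{s-1}\frac{w_{\alpha,\beta}(c)}{w_{\alpha+s,\beta+s}(b)}\,e_c\,dc .
\end{equation}
To see this, put $b=\coth\tau$ in \eqref{heat}, so that $c=\coth(t+\tau)$, and change the variable from $t$ to $c$ using
\[
\sinh t=(b-c)\sinh\tau\sinh(t+\tau),\qquad w_{\alpha,\beta}(\coth\tau)=e^{(\beta-\alpha)\tau}(\sinh\tau)^{2-\alpha-\beta}.
\]
In terms of the Weyl integral $\I^s\varphi(c)=\Gamma(s)^{-1}\int_c^\infty(b-c)^{s-1}\varphi(b)\,db$, it says that
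\begin{equation}\label{weyl}
T_{\alpha,\beta}\int_1^\infty e_b\,w_{\alpha+s,\beta+s}(b)\varphi(b)\,db=\int_1^\infty e_c\,w_{\alpha,\beta}(c)\,\I^s\varphi(c)\,dc .
\end{equation}
Finally, let $D_\alpha u=y(u'+u)+\alpha u$.

\begin{lem}\label{calc}
\begin{enumerate}
\item[(a)] $T_{\alpha,\beta}[G_{\alpha+s,\beta+s}(\cdot+\rho)]=\rho^{-s}G_{\alpha,\beta}(\cdot+\rho)$ for $\rho>0$. In particular, $Su_\rho=\rho^sN(u_\rho)$ and $U_s\phi_\rho=V_\rho\phi_\rho$.
\item[(b)] $T^{s_1+s_2}_{a,a}=T^{s_1}_{a,a}T^{s_2}_{a+s_1,a+s_1}$ if $s_1,s_2>0$ and $2\nu+s_1>0$.
\item[(c)] If $f\in C^1[0,\infty)$ and $|f|+|f'|\le Ce_1$, then $u=Tf$ belongs to $C^1[0,\infty)$ and
\begin{gather}
u'+u=T_{a+1,a}(f'+f),\qquad u'-u=T_{a,a+1}(f'-f),\label{int1}\\
D_au=T_{a+1,a-1}D_{a+s}f .\label{int2}
\end{gather}
The first identity in \eqref{int1} holds in the sense of distributions on $(0,\infty)$ if $f$ is only continuous and nonincreasing with $0\le f\le Ce_1$.
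\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is \eqref{weyl} with $\varphi(b)=e^{-\rho b}$. Part (b) holds on each $e_b$, $b>1$, by \eqref{basic}, \eqref{weyl} and $\I^{s_1}\I^{s_2}=\I^{s_1+s_2}$. It follows in general from the uniqueness of the Laplace transform.

By \eqref{heat}, $(\partial_y\pm1)P_t^de_b=e^{\mp t}P_t^{d+1}(\partial_y\pm1)e_b$. Inverting the Laplace transform in $b$, we get
\[
(\partial_y\pm1)\big[p_t^d(y,\eta)\eta^{d-1}\big]=e^{\mp t}(-\partial_\eta\pm1)\big[p_t^{d+1}(y,\eta)\eta^d\big].
\]
Integrating by parts against $f$ and then integrating in $t$ proves \eqref{int1}, as well as the last assertion.

For \eqref{int2}, first let $f=\int e_b\,w_{a+s,a+s}(b)\varphi(b)\,db$ with $\varphi\in C_0^\infty(1,\infty)$. An integration by parts gives
\[
D_a\int_1^\infty e_c\,w_{a,a}F\,dc=-\int_1^\infty e_c\,w_{a+1,a-1}\big[(c+1)F'+(a-1)F\big]dc
\]
for $F=\I^s\varphi$, and the same formula holds with $a+s$ and $\varphi$ in place of $a$ and $F$. Since $(c+1)(\I^s\varphi)'=\I^s[(b+1)\varphi'+s\varphi]$, the identity \eqref{int2} follows from \eqref{weyl} for these $f$, and hence for $f=e_b$, $b>1$. By \eqref{int1}, the difference of the two sides of \eqref{int2} at a fixed $y$ has the form $\int_0^\infty(A_1f'+A_0f)\,d\eta$, with $A_0e_1$ and $A_1e_1$ integrable. As it vanishes on every $e_b$, we have $A_1(\eta)=\int_0^\eta A_0$. So it vanishes for compactly supported $f\in C^1[0,\infty)$, and then for all $f$ by a cutoff.
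\end{proof}

The identity $U_s\phi_\rho=V_\rho\phi_\rho$ is the one on which \cite{CRT,GMT} rest. There it is derived from a formula of Cowling and Haagerup \cite{CH}.

\section{A monotonicity property of the inverse}

For $\mu>-1/2$ let $\A_\mu$ be the class of positive functions $f\in C^1[0,\infty)$ such that
\[
-\frac{f'}f>1\ \text{ on }[0,\infty),\qquad -\frac{f'(y)}{f(y)}=1+\frac{\mu+1/2}y+O(y^{-2})\ \text{ as }y\to\infty .
\]
Such a function is comparable with $G_\mu(y+1)$. We define its \emph{shift} $\sigma=\sigma_\mu[f]$ by
\[
m_\mu(y+\sigma(y))=-f'(y)/f(y).
\]
The shift is continuous and satisfies $\sigma(y)>-y$. It is bounded by \eqref{asym}. For $\rho\in\R$ and $y$ in $Y_\rho=\{y\ge0:y+\rho>0\}$ we have
\begin{equation}\label{logder}
\frac d{dy}\log\frac{f(y)}{G_\mu(y+\rho)}=m_\mu(y+\rho)-m_\mu(y+\sigma(y)),
\end{equation}
which has the sign of $\sigma(y)-\rho$. The aim of this section is the following result.

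\begin{thm}\label{mono}
The operator $T$ maps $\A_p$ into $\A_\nu$. Let $f\in\A_p$, $\tilde\sigma=\sigma_p[f]$ and $\sigma=\sigma_\nu[Tf]$. If $\tilde\sigma$ is constant, then $\sigma=\tilde\sigma$. Otherwise
\[
\inf\tilde\sigma<\inf\sigma\le\sup\sigma<\sup\tilde\sigma .
\]
\end{thm}

\subsection{The kernel away from the diagonal}
In this subsection $0<s<1$. For $c\ge1$ define $\epsilon_k(c)$ and $\kappa_c$ by
\begin{gather*}
(1-(c+1)t)^{s-1}(1-2t)^{1/2-p}=\sum_{k=0}^\infty\epsilon_k(c)t^k,\\
\kappa_c(\eta)=e^{-\eta}\sum_{k=0}^\infty\frac{\epsilon_k(c)\eta^k}{\Gamma(d+k)} .
\end{gather*}
The $k$th Taylor coefficient of the logarithm of the generating function is $[(1-s)(c+1)^k+(p-\frac12)2^k]/k$. It lies between $a2^k/k$ and $C(c+1)^k/k$. Therefore
\begin{equation}\label{eps}
0<\epsilon_k(c)\le C(k+1)^C(c+1)^k .
\end{equation}

\begin{lem}\label{offdiag}
For $0\le\eta<y$,
\[
T(y,\eta)=\frac1{\Gamma(s)}\int_1^\infty e^{-cy}(c^2-1)^{\nu-1/2}\kappa_c(\eta)\,dc .
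\]
In particular, $e^\eta T(y,\eta)$ is increasing in $\eta\in[0,y)$.
\end{lem}

\begin{proof}
Fix $y>0$. The integral \eqref{radker} converges locally uniformly for complex $\eta$ with $y+\operatorname{Re}\eta>2\sqrt{y|\eta|}$, so the left hand side is analytic near $[0,y)$. By \eqref{eps}, the right hand side is analytic for $|\eta|<y$. It is thus enough to compare the Taylor coefficients at $0$ after multiplication by $e^\eta$. By \eqref{basic}, for $b>2$,
\begin{multline*}
\int_0^\infty e^{-b\eta}e^\eta T(y,\eta)\eta^{d-1}d\eta=Te_{b-1}(y)\\
=\frac{b^{-d}}{\Gamma(s)}\int_1^{b-1}\Big(1-\frac{c+1}b\Big)^{s-1}\Big(1-\frac2b\Big)^{1/2-p}(c^2-1)^{\nu-1/2}e^{-cy}\,dc .
\end{multline*}
As $b\to\infty$ the part $c>b/4$ is exponentially small, and we obtain the asymptotic expansion
\[
\sum_{k=0}^\infty\frac{b^{-d-k}}{\Gamma(s)}\int_1^\infty\epsilon_k(c)(c^2-1)^{\nu-1/2}e^{-cy}\,dc .
\]
By Watson's lemma, the coefficient of $b^{-d-k}$ is $\Gamma(d+k)$ times the $k$th Taylor coefficient of $e^\eta T(y,\eta)$. This proves the formula.
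\end{proof}

Let $B(z)=\sqrt\pi\,2^{-p}\Gamma(p+1/2)^{-1}z^pI_p(z)$, where $I_p$ is the modified Bessel function. Then $B$ and $B'$ are positive, $B$ is $z^{2p}$ times an entire function, and its Laplace transform is $(b^2-1)^{-p-1/2}$. It satisfies
\begin{equation}\label{odeB}
zB''+(1-2p)B'-zB=0 .
\end{equation}
For $0<\theta<R$ and $\rho>-R$ we put $Z=R+\rho$, $z=R-\theta$ and
\[
W_\rho(\theta)=ZG_p(Z)B'(z)-\big(ZG_p'(Z)+2pG_p(Z)\big)B(z).
\]
Since $Z^{2p}G_p(Z)$ is decreasing, $W_\rho(\theta)>0$.

\begin{lem}\label{blocks}
Let $y>R>0$. Then
\begin{equation}\label{rep}
T(g1_{[0,R]})(y)=\frac{\sin\pi s}\pi\int_0^RG_\nu(y-\theta)\,\Omega_g(\theta)\,\theta^{-s}d\theta
\end{equation}
for $g\in C^2[0,R]$, where
\[
\Omega_g(\theta)=B'(R-\theta)g(R)-B(R-\theta)g'(R)+\int_\theta^RB(\eta-\theta)(g''-g)(\eta)\,d\eta .
\]
If $g=e_1$, then $\Omega_g>0$. If $g=G_p(\cdot+\rho)$ with $\rho>0$, then $\Omega_g(\theta)=W_\rho(\theta)/(\rho+\theta)$.
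\end{lem}

\begin{proof}
The Laplace transform of $\eta^{d-1}\kappa_c(\eta)$ at large $b$ is
\[
\sum_k\epsilon_k(c)(b+1)^{-d-k}=(b-c)^{s-1}(b^2-1)^{1/2-p}.
\]
The function
\[
F(\eta)=\frac1{\Gamma(1-s)}\int_0^\eta\theta^{-s}e^{c\theta}B(\eta-\theta)\,d\theta
\]
is $\eta^{d+1}$ times an entire function, so $F(0)=F'(0)=0$. Comparing Laplace transforms, we get $\eta^{d-1}\kappa_c=F''-F$. Two integrations by parts give
\[
\int_0^R\kappa_c(\eta)g(\eta)\eta^{d-1}d\eta=\frac1{\Gamma(1-s)}\int_0^Re^{c\theta}\Omega_g(\theta)\theta^{-s}d\theta ,
\]
and \eqref{rep} follows from Lemma \ref{offdiag}.

For $g=e_1$ we have $\Omega_g=e^{-R}(B'+B)(R-\theta)$. For $g=G_p(\cdot+\rho)$ we fix $\theta$ and differentiate in $R$. We find $\partial_R\Omega_g=(B''-B)(z)G_p(Z)$, while \eqref{ode} and \eqref{odeB} give
\[
\partial_RW_\rho=(Z-z)(B''-B)(z)G_p(Z).
\]
As $Z-z=\rho+\theta$, the difference $W_\rho-(\rho+\theta)\Omega_g$ does not depend on $R$. It equals $zB'(z)G_p(Z)+O(B(z))$, which tends to $0$ as $R\downarrow\theta$.
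\end{proof}

We write $\underline D$ for the lower right Dini derivative.

\begin{prop}\label{step}
Let $R>0$ and $\rho>-R$. The function
\[
\chi_R(y)=\frac{T\big(G_p(\cdot+\rho)1_{(R,\infty)}\big)(y)}{G_\nu(y+\rho)}
\]
is increasing on $Y_\rho$. Moreover, $\underline D\chi_R(y)>0$ for $y\ne R$, and $y^2\chi_R'(y)$ has a positive limit as $y\to\infty$.
\end{prop}

\begin{proof}
The function is continuous on $Y_\rho$. For $y<R$ we multiply the numerator and the denominator by $e^y$. The numerator becomes increasing, by Lemma \ref{offdiag} and the symmetry of the kernel. The denominator gets a negative derivative, because $m_\nu>1$. So $\underline D\chi_R(y)>0$.

Now let $y>R$, and suppose first that $\rho>0$. By Lemmas \ref{calc}(a) and \ref{blocks},
\[
\chi_R(y)=\rho^{-s}-\frac{\sin\pi s}\pi\int_0^R\frac{G_\nu(y-\theta)}{G_\nu(y+\rho)}\,\frac{W_\rho(\theta)}{\rho+\theta}\,\theta^{-s}d\theta .
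\]
Differentiation yields
\begin{equation}\label{chiprime}
\chi_R'(y)=\frac{\sin\pi s}\pi\int_0^R\frac{G_\nu(y-\theta)}{G_\nu(y+\rho)}\,\frac{m_\nu(y-\theta)-m_\nu(y+\rho)}{\rho+\theta}\,W_\rho(\theta)\,\theta^{-s}d\theta .
\end{equation}
The middle factor equals $-\int_0^1m_\nu'(y-\theta+t(\rho+\theta))\,dt$, so it is positive and has no singularity at $\rho=-\theta$. Integrate \eqref{chiprime} over an interval $[y_1,y_2]\subset(R,\infty)$. Both sides of the resulting identity are real analytic in $\rho\in(-R,\infty)$; for the left hand side, use $|G_p(\eta+\rho)|\le G_p(\eta+\operatorname{Re}\rho)$. Hence \eqref{chiprime} holds for all $\rho>-R$. Its integrand is positive, and by \eqref{asym}
\[
\lim_{y\to\infty}y^2\chi_R'(y)=\frac{a\sin\pi s}\pi\int_0^Re^{\rho+\theta}W_\rho(\theta)\theta^{-s}d\theta>0 .\qedhere
\]
\end{proof}

\subsection{Proof of the monotonicity theorem}
Let $f\in\A_p$ and $u=Tf$. By Lemma \ref{calc}(a), $u$ is comparable with $G_\nu(y+1)$, and by \eqref{int1}, $u'+u<0$. We have $|D_{a+s}f|\le Cf/(1+y)\le CG_{a+s+1,a+s-1}(y+1)$. So \eqref{int2} and Lemma \ref{calc}(a) give $|D_au|\le Cu/(1+y)$. This shows that $u\in\A_\nu$. If $\tilde\sigma$ is a constant $\rho$, then $\rho=\tilde\sigma(0)>0$ and $f$ is a multiple of $G_p(\cdot+\rho)$, so $\sigma=\rho$.

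Suppose that $\tilde\sigma$ is not constant and that $0<s<1$. Let $\rho=\inf\tilde\sigma$, $y_0=\max(0,-\rho)$ and $h=f/G_p(\cdot+\rho)$. By \eqref{logder}, $h'\ge0$ on $Y_\rho$. Also $h'\not\equiv0$: for $\rho>0$ because $\tilde\sigma$ is not constant, and for $\rho\le0$ because $h(y_0+)=0$. Writing $h$ as the integral of $h'$, we obtain on $Y_\rho$
\begin{equation}\label{decomp}
\frac{u(y)}{G_\nu(y+\rho)}=A(y)+\int_{y_0}^\infty h'(R)\chi_R(y)\,dR .
\end{equation}
Here $A=\rho^{-s}h(0)$ if $\rho>0$, and $A=T(f1_{[0,y_0]})/G_\nu(\cdot-y_0)$ if $\rho\le0$.

The function $A$ is nondecreasing also in the second case. Indeed, $e^yf$ is decreasing, so $f1_{[0,y_0]}$ is a positive mixture of the functions $e_11_{[0,R]}$ with $R\le y_0$. By Lemma \ref{blocks}, $A$ is then a positive mixture of the functions $G_\nu(y-\theta)/G_\nu(y-y_0)$ with $\theta\le y_0$. These are nondecreasing because $m_\nu$ is decreasing.

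Fatou's lemma, applied to difference quotients in \eqref{decomp}, gives
\[
\frac d{dy}\frac{u(y)}{G_\nu(y+\rho)}\ge\int_{y_0}^\infty h'(R)\,\underline D\chi_R(y)\,dR>0\qquad(y\in Y_\rho).
\]
Thus $\sigma>\rho$ on $Y_\rho$, and elsewhere $\sigma(y)>-y\ge\rho$. A second application of Fatou's lemma and Proposition \ref{step} shows that $y^2$ times this derivative has a positive lower limit at infinity. Since $u/G_\nu(\cdot+\rho)$ is bounded at infinity, \eqref{logder} and \eqref{asym} imply $\liminf_{y\to\infty}\sigma(y)>\rho$. Hence $\inf\sigma>\rho$.

For the upper bound we take $\rho=\sup\tilde\sigma$, which is positive. Now $h'\le0$, $h'\not\equiv0$ and $A$ is constant. The same argument with reversed signs gives $\sup\sigma<\rho$.

Finally, let $s\ge1$. Write $s=s_1+\dots+s_j$ with $0<s_i<1$ and $s_1>-2\nu$. By Lemma \ref{calc}(b), $T$ is a product of $j$ operators to which the case just proved applies, each with its own parameters. The factor which acts first produces the strict inequalities, and the other factors preserve them. \qed

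\section{Positive solutions of the nonlinear equation}

We return to $d=n/2$ and prove Theorem \ref{unique}. By Lemma \ref{calc}(a), $u_\rho$ is a solution when $\rho^s=\lambda$. Let $u$ be any solution as in the theorem and put $f=N(u)$, so that $f\le Cu$ and $u=\lambda Tf$. By \eqref{kernel} and \eqref{dom}, $u$ is positive and continuous and tends to $0$ at infinity.

\subsection{Radial symmetry}
We use the method of moving planes in the integral form of Chen, Li and Ou \cite{CLO}.

\begin{lem}\label{radial}
The function $u$ is radial and nonincreasing.
\end{lem}

\begin{proof}
Fix a unit vector $\xi$. For $t>0$ let $\Sigma_t=\{x:x\cdot\xi<t\}$, let $\bar x$ be the reflection of $x$ in $\partial\Sigma_t$, and write $\bar u(x)=u(\bar x)$, $\bar f(x)=f(\bar x)$. For $x,x'\in\Sigma_t$ put
\[
A_1=T(x,x')-T(\bar x,x'),\qquad A_2=A_1+T(x,\bar x')-T(\bar x,\bar x').
\]
By \eqref{kernel}, $T$ is a positive mixture of kernels $\varphi(x)\varphi(x')g(x-x')$ with $\varphi(x)=e^{-\tau|x|^2/2}$ and $g(x)=e^{-(1/\tau-\tau)|x|^2/4}$. We have $\varphi(x)>\varphi(\bar x)$ and $g(x-x')>g(\bar x-x')$, so $A_1>0$. The contribution of such a kernel to $A_2$ is at least
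\[
g(\bar x-x')\big(\varphi(x)-\varphi(\bar x)\big)\big(\varphi(x')+\varphi(\bar x')\big),
\]
so $A_2>0$ as well. For $x\in\Sigma_t$,
\begin{equation}\label{mp}
u(x)-\bar u(x)=\lambda\int_{\Sigma_t}\big(A_1\,(f-\bar f)(x')+A_2\,\bar f(x')\big)dx' .
\end{equation}
As $N$ is convex, $v_t=(\bar u-u)_+1_{\Sigma_t}$ satisfies $v_t\le\lambda\K*(N'(\bar u)v_t)$. Take $\varepsilon=(2\lambda\|\K\|_1)^{-1}$ and $X_t=\{v_t>0,\ N'(\bar u)>\varepsilon\}$. The inequalities of Young and H\"older give
\[
\|v_t\|_2\le\big(\tfrac12+C|X_t|^{1-1/r}\big)\|v_t\|_2 ,
\]
so $v_t=0$ whenever $|X_t|$ is small enough.

For large $t$ the set $X_t$ is empty. If $v_{t_0}=0$, then $u>\bar u$ in $\Sigma_{t_0}$ by \eqref{mp}. The sets $X_t$ stay in a fixed ball for $t$ near $t_0$, so $|X_t|\to0$ as $t\to t_0$. Thus $\{t>0:v_t=0\}$ is nonempty and open, and it is closed by continuity. Hence $v_t=0$ for all $t>0$ and all $\xi$. Any two points with $|x|<|x'|$ are exchanged by one of these reflections, so $u(x)\ge u(x')$.
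\end{proof}

\subsection{Regularity and behaviour at infinity}
The operators $T_{a,a}$ and $T_{a+1,a-1}$ are dominated by the operator $T$ on $\R^n$, and $T_{a+1,a}$ by the corresponding operator on $\R^{n+2}$. So \eqref{dom} applies to all three.

\begin{lem}\label{decay}
Let $T_{\alpha,\beta}$ be one of these operators and $\delta=\alpha+\beta+s-1$. Let $h,\omega,g$ be bounded nonnegative functions with $h\in L^2(y^{\delta-1}dy)$ and $h\le T_{\alpha,\beta}(\omega h+g)$.
\begin{enumerate}
\item[(a)] If $\omega\to0$ at infinity and $g\le Ce^{-y}$, then $h\le C'e^{-y}$.
\item[(b)] If $\omega\le C(1+y)^{-s}$ and $g\le Ce^{-y}(1+y)^{-\alpha-s}$, then $h\le C'e^{-y}(1+y)^{-\alpha}$.
\end{enumerate}
\end{lem}

\begin{proof}
We choose positive functions with $T_{\alpha,\beta}\psi=\varphi$, $g\le C\psi$ and $\omega\le\psi/(2\varphi)$ for large $y$. In case (a) they are multiples of $e_1$. In case (b) they are $\psi=\rho^sG_{\alpha+s,\beta+s}(\cdot+\rho)$ and $\varphi=G_{\alpha,\beta}(\cdot+\rho)$ with $\rho$ large; this works because $y^s\psi/\varphi\to c\rho^s$ with $c>0$ independent of $\rho$. For large $R$, the operator $Mh=T_{\alpha,\beta}(\omega1_{(R,\infty)}h)$ has norm less than one on $L^2(y^{\delta-1}dy)$ and satisfies $M\varphi\le\varphi/2$. Since $h\le Mh+C_1\varphi$, iteration gives $h\le2C_1\varphi$.
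\end{proof}

We define $z(y)>0$ and $\zeta(y)$ by
\[
u(y)=G_\nu(z(y)),\qquad \zeta(y)=z(y)-y ,
\]
so that $f(y)=G_p(z(y))$.

\begin{prop}\label{class}
We have $u\in\A_\nu$ and $f\in\A_p$.
\end{prop}

\begin{proof}
Lemma \ref{decay}(a) with $\omega=\lambda N(u)/u$ and $g=0$ gives $u\le Ce^{-y}$. Hence $z(y)\ge y/2$ for large $y$. By \eqref{Nprime}, both $N(u)/u$ and $N'(u)$ are then at most $C(1+y)^{-s}$, and Lemma \ref{decay}(b) gives $u\le Ce^{-y}(1+y)^{-a}$. The first term of the series in \eqref{radker} shows that $T(y,\eta)\ge cG_\nu(y+\eta)$, so $u\ge cG_\nu(y+1)$. Consequently $\zeta$ is bounded, and $f$ is comparable with $e^{-y}(1+y)^{-a-s}$.

Next, $f$ is monotone and decays exponentially, so $(|f'|+f)y^d$ is a finite measure. By Lemma \ref{calc}(c), $u'+u=\lambda T_{a+1,a}(f'+f)$, and this belongs to $L^1(y^ddy)$. So $u$ is locally absolutely continuous on $(0,\infty)$, and
\[
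f'+f=N'(u)(u'+u)+(1-\Lambda(z))f .
\]
Thus $h=|u'+u|$ satisfies $h\le T_{a+1,a}(\lambda N'(u)h+Cu)$. Repeated use of Young's inequality on $\R^{n+2}$ shows that $h$ is bounded. Lemma \ref{decay}(a) gives $h\le Ce^{-y}$, and it follows that $u,f\in C^1[0,\infty)$.

We can now apply \eqref{int2}. By \eqref{Nprime},
\[
D_{a+s}f=N'(u)D_au+\big(s-(y+a)(\Lambda(z)-1)\big)f .
\]
Since $\Lambda(z)=1+s/z+O(z^{-2})$ and $\zeta$ is bounded, the last term is at most $Ce^{-y}(1+y)^{-a-s-1}$ in absolute value. Lemma \ref{decay}(b) for $T_{a+1,a-1}$ yields $|D_au|\le Cu/(1+y)$. This is the required expansion of $-u'/u$. The one for $f$ follows from
\begin{equation}\label{ff}
-f'/f=\Lambda(z)\,(-u'/u).
\end{equation}

It remains to show that $-u'/u>1$, which by \eqref{ff} also gives $-f'/f>1$. This is true for large $y$. If it fails somewhere, then $-u'/u$ attains a minimum $\kappa\in[0,1]$. By \eqref{ff}, $f'+\kappa f\le0$, with strict inequality for large $y$. The kernel of $T_{a,a+1}$ is larger than that of $T_{a+1,a}$, and $f'-f<0$. So \eqref{int1} gives, at every point,
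\begin{align*}
u'+\kappa u&=\lambda\,\frac{1+\kappa}2\,T_{a+1,a}(f'+f)+\lambda\,\frac{1-\kappa}2\,T_{a,a+1}(f'-f)\\
&\le\lambda T_{a+1,a}(f'+\kappa f)<0 .
\end{align*}
This contradicts the fact that the minimum is attained.
\end{proof}

\subsection{Proof of the classification}
Let $\sigma=\sigma_\nu[u]$ and $\tilde\sigma=\sigma_p[f]$. By definition,
\begin{equation}\label{shifts}
m_\nu(y+\sigma)=m_\nu(y+\zeta)(1+\zeta'),\qquad m_p(y+\tilde\sigma)=m_p(y+\zeta)(1+\zeta').
\end{equation}
The first identity shows that $\zeta'$ has the sign of $\zeta-\sigma$.

We claim that $\tilde\sigma(y)$ always lies between $\sigma(y)$ and $\zeta(y)$. Suppose that $\sigma\le\zeta$ at $y$. Then $\zeta'\ge0$, and the second identity gives $\tilde\sigma\le\zeta$. Moreover, by Lemma \ref{ratio},
\[
m_p(y+\tilde\sigma)=\Lambda(y+\zeta)m_\nu(y+\sigma)\le\Lambda(y+\sigma)m_\nu(y+\sigma)=m_p(y+\sigma),
\]
so $\tilde\sigma\ge\sigma$. If $\sigma\ge\zeta$, all the inequalities are reversed.

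Assume that $\tilde\sigma$ is not constant. By Theorem \ref{mono}, there is a point at which $\tilde\sigma>\sup\sigma$. By the claim, $\zeta>\sup\sigma$ at that point. Since $\zeta'>0$ wherever $\zeta>\sup\sigma$, we have $\zeta>\sup\sigma$ for all large $y$. In the same way, $\inf\tilde\sigma<\inf\sigma$ forces $\zeta<\inf\sigma$ for all large $y$. These two conclusions contradict each other.

Hence $\tilde\sigma$ is a constant $\rho>0$, and $\sigma=\rho$ by Theorem \ref{mono}. Dividing the identities \eqref{shifts}, we get $\Lambda(y+\rho)=\Lambda(y+\zeta)$, so $\zeta=\rho$ by Lemma \ref{ratio}. Thus $u=u_\rho$, and $\lambda=\rho^s$ by Lemma \ref{calc}(a). Theorem \ref{unique} is proved. \qed

\section{Sobolev and Hardy's inequalities}

\subsection{Existence of an extremal}
Let $\E(\rho)=E(u_\rho)$ and $\J(\rho)=\int\Phi(u_\rho)\,dx$. Both tend to $0$ as $\rho\to\infty$. Differentiating the symmetric function $\langle Su_\rho,u_{\rho'}\rangle=\rho^s\int N(u_\rho)u_{\rho'}\,dx$ along the diagonal, we find
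\begin{equation}\label{EJ}
\E'(\rho)=2\rho^s\J'(\rho)<0 .
\end{equation}

\begin{prop}\label{exist}
Fix $\rho>0$ and let $\E=\E(\rho)$. The supremum
\[
\F=\sup\Big\{\int_{\R^n}\Phi(|u|)\,dx:E(u)\le\E\Big\}
\]
is finite and attained. If $s>d$, every admissible $u$ satisfies $\|u\|_\infty<G_\nu(0+)$.
\end{prop}

\begin{proof}
Since $\lambda_k\to\infty$, the set $\{E\le\E\}$ is compact in $L^2(\R^n)$.

Let $s>d$. By \eqref{kernel} and \eqref{radker}, $T(x,0)=c_*G_\nu(|x|^2/2)$ with a constant $c_*>0$. As $Su_\rho>0$,
\[
c_*\E=c_*\int u_\rho\,Su_\rho\,dx<\int T(x,0)\,Su_\rho(x)\,dx=G_\nu(\rho).
\]
The Cauchy--Schwarz inequality in the Hermite expansion gives, for admissible $u$,
\[
u(x)^2\le T(x,x)E(u)\le T(0,0)\,\E<G_\nu(0+)G_\nu(\rho).
\]
In particular $N(|u|)\le C|u|$.

If $s=d$, duality and Young's inequality give $\|u\|_r^2\le\|\K\|_{r/2}E(u)\le Cr\E$ for $2\le r<\infty$. Moreover $N(t)\le Cte^{Ct}$, and we may expand the exponential. So for all $s\ge d$ the functions $N(|u|)$, $u$ admissible, form a bounded set in each $L^r$, $2\le r<\infty$. Since $|\Phi(t)-\Phi(t')|\le(N(t)+N(t'))|t-t'|$, the functional is continuous on the compact set $\{E\le\E\}$. This settles the case $s\ge d$.

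Now let $s<d$ and $q=2n/(n-2s)$. The growth is critical, and we follow the scheme of Brezis and Nirenberg \cite{BN}. Define $N_0(t)=c_0t^{q-1}$ by $N_0(\Gamma(2\nu)z^{-2\nu})=\Gamma(2p)z^{-2p}$, and let $\Phi_0(t)=c_0t^q/q$. Then $N\sim N_0$ at infinity, so for every $\varepsilon>0$
\begin{equation}\label{close}
|\Phi(t)-\Phi_0(t)|\le\varepsilon t^q+C_\varepsilon t^2 .
\end{equation}
By Lieb's theorem \cite{L}, the functions $v_\rho=\Gamma(2\nu)(\rho+|x|^2/2)^{-2\nu}$ are extremals of the sharp inequality
\[
\int\Phi_0(|v|)\,dx\le\F_0\big(\langle(-\Delta/2)^sv,v\rangle\big),\qquad \F_0(t)=C_0t^{q/2},
\]
and they satisfy $(-\Delta/2)^sv_\rho=\rho^sN_0(v_\rho)$. The kernel of $T$ is dominated by that of $(-\Delta/2)^{-s}$. By duality we therefore have
\begin{equation}\label{lieb}
\int\Phi_0(|u|)\,dx\le\F_0(E(u)).
\end{equation}

Let $\E_0(\rho)=\rho^s\int v_\rho N_0(v_\rho)\,dx$. The extremality of $v_\rho$ means that $\F_0(\E_0(\rho))=\E_0(\rho)/(q\rho^s)$, that is, $\F_0'(\E_0(\rho))=1/(2\rho^s)$. Since $G_\mu(z)<\Gamma(2\mu)z^{-2\mu}$ for $\mu>0$, we have $\E(t)<\E_0(t)$ for all $t>0$. As $\F_0'$ is strictly increasing, \eqref{EJ} gives
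\begin{equation}\label{gap}
\F\ge\J(\rho)=\int_\rho^\infty|\E'(t)|\F_0'(\E_0(t))\,dt>\int_\rho^\infty|\E'(t)|\F_0'(\E(t))\,dt=\F_0(\E).
\end{equation}

By \eqref{close} and \eqref{lieb}, $\F$ is finite. Take a maximising sequence $u_j$ which converges to some $u$ weakly in the energy norm, strongly in $L^2$ and almost everywhere. Let $E(u)=\vartheta\E$, so that $\limsup E(u_j-u)\le(1-\vartheta)\E$. By \eqref{close}, the integrals of $(\Phi-\Phi_0)(|u_j|)$ converge to that of $(\Phi-\Phi_0)(|u|)$. The Brezis--Lieb lemma \cite{BL} states that $\|u_j\|_q^q=\|u\|_q^q+\|u_j-u\|_q^q+o(1)$. Together with \eqref{lieb} this yields
\[
\F\le\int\Phi(|u|)\,dx+\F_0((1-\vartheta)\E)\le\vartheta\F+(1-\vartheta)\F_0(\E),
\]
where the last step uses that $\Phi(t)/t^2$ is increasing. By \eqref{gap}, $\vartheta=1$. So $u$ is a maximiser.
\end{proof}

\subsection{The sharp Sobolev inequality}
\begin{proof}[Proof of Theorem \ref{sobolev}]
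Let $u$ be any maximiser in Proposition \ref{exist} and put $g=N(|u|)$. Then $g\in L^2$ if $s\ge d$, and $g\in L^2+L^{q'}$ if $s<d$. So $Tg$ has finite energy. Choose $\lambda>0$ such that $\tilde u=\lambda Tg$ has energy $\E$. By the Cauchy--Schwarz inequality and the positivity of the kernel,
\[
\int g|u|\,dx\le E(u)^{1/2}\langle g\sgn u,T(g\sgn u)\rangle^{1/2}\le\E^{1/2}\langle g,Tg\rangle^{1/2}=\int g\tilde u\,dx .
\]
On the other hand, the maximality of $u$ and the convexity of $\Phi$ give
\[
0\ge\int\big(\Phi(\tilde u)-\Phi(|u|)\big)dx\ge\int g(\tilde u-|u|)\,dx .
\]
So equality holds throughout. As the kernel is strictly positive, $u$ has constant sign, say $u\ge0$. Moreover $E(u)=\E$ and $u=\tilde u=\lambda TN(u)$.

We check that $\|u\|_\infty<G_\nu(0+)$. For $s>d$ this is part of Proposition \ref{exist}. For $s\le d$ it suffices, by \eqref{dom}, to show that $N(u)\in L^r$ for all large finite $r$. We have seen this for $s=d$. For $s<d$ we argue as Brezis and Kato do in \cite{BK}. Let $\omega_M=\lambda1_{\{u>M\}}N(u)/u$. For $M\ge1$ we have $\omega_M\le Cu^{q-2}1_{\{u>M\}}$, so $\|\omega_M\|_{n/2s}\to0$ as $M\to\infty$. Also $u-T(\omega_Mu)\in L^2\cap L^\infty$. Given $q<r<\infty$, the Hardy--Littlewood--Sobolev inequality shows that $h\mapsto T(\omega_Mh)$ has norm less than one on both $L^q$ and $L^r$ when $M$ is large. The Neumann series gives $u\in L^r$, as required.

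Theorem \ref{unique} now shows that $u=u_{\rho'}$ for some $\rho'>0$. Since $\E(\rho')=\E(\rho)$, \eqref{EJ} gives $\rho'=\rho$.
\end{proof}

\subsection{Hardy's inequality from the Sobolev inequality}
\begin{proof}[Proof of Theorem \ref{hardy}]
Let $f\neq0$ and $u=e^{-|x|^2/2}f$. By homogeneity we may assume that $E(u)=E(u_\rho)$. Using \eqref{young}, then Theorem \ref{sobolev} and \eqref{cond}, and finally the equality case of \eqref{young}, we get
\begin{align*}
\int Vu^2\,dx&\le\rho^s\int\big(2\Phi(|u|)+\Psi(\rho^{-s}V)\big)dx\\
&\le\rho^s\int\big(2\Phi(u_\rho)+\Psi(\rho^{-s}V_\rho)\big)dx=\int V_\rho u_\rho^2\,dx=E(u).
\end{align*}
This is the required inequality. Equality forces $u=\pm u_\rho$ by Theorem \ref{sobolev}, and then $V=V_\rho$ by \eqref{young}. The converse follows from Lemma \ref{calc}(a).

The weight $(1+\varepsilon)V_\rho$ violates the inequality for $f=\phi_\rho$. Since $V_\rho\le C(1+|x|)^{-2s}$ and $\Psi(\omega)\le\exp(-c\,\omega^{-1/s})$ for small $\omega$, dominated convergence shows that $\int\Psi((1+\varepsilon)\rho^{-s}V_\rho)\,dx$ tends to the right hand side of \eqref{cond} as $\varepsilon\to0$. So that number cannot be increased.
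\end{proof}

\begin{rem}
For $V=V_\rho$ the proof gives \eqref{old} with an explicit remainder. If $E(u)=E(u_\rho)$, then
\[
E(u)-\int V_\rho u^2\,dx\ge\int\Big(2\rho^s\big(\Phi(|u|)-\Phi(u_\rho)\big)-V_\rho\,(u^2-u_\rho^2)\Big)dx .
\]
The integrand on the right is nonnegative and vanishes only where $|u|=u_\rho$.
\end{rem}

\section{The range of Hardy's inequality}

In this section we prove Theorem \ref{range}. For $s<d+1$ it is contained in Theorem \ref{hardy}. If $s=d+1$, then $V_\rho=0$, $\phi_\rho$ is constant, $\lambda_0=0$ and $\lambda_k>0$ for $k\ge1$, so there is nothing to prove.

The identity $U_s\phi_\rho=V_\rho\phi_\rho$ holds for every $s>0$. Indeed, when it is tested against a Hermite polynomial, both sides are holomorphic in $\operatorname{Re}s>0$, and they agree for $0<s<d+1$. Since $V_\rho$ is bounded, $\phi_\rho$ belongs to the domain of $U_s$.

Let $d+1<s\le d+2$, that is, $-1/2\le a<0$. Then $V_\rho<0$, $\lambda_0<0$, and $\lambda_k\ge0$ for $k\ge1$. So the form of $U_s$ is not negative definite on any two dimensional space. It is negative on $\phi_\rho$, hence nonnegative on every $h$ with $\langle U_s\phi_\rho,h\rangle_{L^2(\gamma)}=\int V_\rho\phi_\rho h\,d\gamma=0$. Writing $f=c\phi_\rho+h$ with such an $h$, we obtain
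\[
\langle U_sf,f\rangle_{L^2(\gamma)}-\int V_\rho f^2\,d\gamma=\langle U_sh,h\rangle_{L^2(\gamma)}+\int|V_\rho|h^2\,d\gamma\ge0 ,
\]
with equality only for $h=0$.

Finally, let $s>d+2$, that is, $a<-1/2$, and suppose that \eqref{old} holds for all $\rho$. Since $K_\nu=K_{|\nu|}$ and $p-|\nu|=d$, we have $|V_\rho|\le C(\rho/z)^s(1+z^{-d})$, where $z=\rho+y$ and $y=|x|^2/2$. If $f$ is a polynomial with $f(0)=0$, then $f^2e^{-|x|^2}\le Cye^{-y}$. Therefore
\[
\int|V_\rho|f^2\,d\gamma\le C\int_0^\infty\Big(\frac\rho{\rho+y}\Big)^s(y^d+1)e^{-y}\,dy\to0\qquad\text{as }\rho\to0 .
\]
It follows that
\begin{equation}\label{nec}
\langle U_sf,f\rangle_{L^2(\gamma)}\ge0\quad\text{for every polynomial $f$ with }f(0)=0 .
\end{equation}

If $a+1/2$ is not an integer, there is an odd $k$ with $-1<a+k/2<0$. Then $\lambda_k<0$, and a Hermite polynomial of degree $k$ contradicts \eqref{nec}. If $a+1/2$ is an integer, then $\lambda_0\ne0$ and there is an even $k\ge2$ with $a+k/2=-1/2$, so that $\lambda_k<0$. Let $h$ be a Hermite polynomial of degree $k$. If $\lambda_0>0$, then $V_\rho>0$ and $h$ contradicts \eqref{old}. If $\lambda_0<0$, then $h-h(0)$ contradicts \eqref{nec}. This completes the proof. \qed

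\end{document}
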